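\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\sphere}{\mathbb S}
\newcommand{\crcl}{\mathsf S^1}
\newcommand{\G}{\mathsf G}
\newcommand{\HH}{\mathsf H}
\newcommand{\eps}{\varepsilon}
\newcommand{\Iso}{\operatorname{Iso}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Short proofs of Spindeler's theorems on $\crcl$-quotients of $4$-manifolds and on fixed point homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

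\begin{document}
\maketitle

\begin{abstract}
\noindent We give short proofs of both main theorems of Spindeler's thesis. The first theorem concerns an isometric circle action with isolated fixed points on a closed, simply connected $4$-manifold of nonnegative curvature. It says that the orbit space is a limit of smooth positively curved metrics, as is its double cover branched along a singular closed curve. We model the singular set on a circle quotient of a product of two surfaces, so that one function of one variable removes all singularities.

The second theorem says that a closed fixed point homogeneous manifold of nonnegative curvature is a double disk bundle. Its difficult point is the smoothness of the set farthest from the fixed point component. We deduce this from the fact that a disk does not retract onto its boundary.
\end{abstract}

\section*{Introduction}

Much of what is known about nonnegatively curved manifolds with symmetry comes from the geometry of their orbit spaces. In this way Hsiang and Kleiner \cite{HK} determined the homeomorphism types of positively curved $4$-manifolds with an isometric circle action. Grove and Wilking \cite{GW} later obtained an equivariant classification in the simply connected, nonnegatively curved case. Their argument applies the Poincar\'e conjecture to the orbit space. In order to replace this step by a geometric one, Spindeler \cite{Sp} proved the following.

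\begin{maintheorem}\label{A}
Let $M$ be a closed, simply connected $4$-manifold with $\sec\ge0$, on which $\crcl$ acts isometrically with isolated fixed points. Let $(M^*,d)$ be the orbit space.
\begin{itemize}
\item[(a)] $(M^*,d)$ is the Gromov--Hausdorff limit of a sequence of smooth Riemannian metrics on $M^*$ with $\sec>0$.
\item[(b)] Suppose that the singular set of $M^*$ contains a closed curve $c$. Then $(M^*,d)$ is also the Gromov--Hausdorff limit of a sequence of smooth orbifold metrics on $M^*$ with $\sec>0$, which have $\ZZ_2$-singularities along $c$ and no others.
\end{itemize}
\end{maintheorem}

By Hamilton's theorem \cite{Ha82}, part (a) shows that $M^*$ is homeomorphic to $\sphere^3$.

We prove Theorem \ref{A} in section \ref{sec:A}. The outline is the one of \cite{Sp}: standardize the metric near the singular set, smooth the edges, smooth the vertices, and run the Ricci flow. A similar outline is used for polyhedral spaces in \cite{LMPS}. The simplification comes from the choice of the standard metric. We take
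\[
ds^2+dt^2+\bigl(w(s)^{-2}+u(t)^{-2}\bigr)^{-1}d\alpha^2 ,
\]
a circle quotient of a product of two surfaces, as in Cheeger's construction \cite{Ch}. O'Neill's formula bounds its curvature, and the two factors can be smoothed independently. After this every vertex is a cone over a round sphere, or its quotient by a half-turn. This replaces the symmetrization, the matching of three local resolutions, the Greene--Wu smoothing and the convex embeddings into $\sphere^4$ used in \cite{Sp}. It also proves (a) and (b) together. The cutoff argument and the rounding of a cone over a round sphere are taken from Dyatlov \cite{Dy}. Products of two flat cones are also smoothed factor by factor in \cite{LS}, for a different purpose.

\medskip
The second theorem concerns an isometric action of a compact Lie group $\G$ which is \emph{fixed point homogeneous}. This means that the fixed point set is nonempty and has dimension $\dim M/\G-1$. Grove and Searle \cite{GS} showed that in positive curvature $M$ is then the union of tubes around a fixed point component and around an orbit. Spindeler \cite{Sp} extended this to nonnegative curvature.

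\begin{maintheorem}\label{B}
Let $M$ be a closed, connected, fixed point homogeneous $\G$-manifold with $\sec\ge0$, and let $F$ be a fixed point component of maximal dimension. Then there is a closed smooth $\G$-invariant submanifold $N\subset M\setminus F$ without boundary and an equivariant diffeomorphism
\[
M\cong D(F)\cup_\partial D(N),
\]
where $D(F)$ and $D(N)$ are the normal disk bundles. All orbits in $M\setminus(F\cup N)$ are principal. The decomposition can be chosen equivariant under the group $\Iso_F(M)$ of all isometries preserving $F$.
\end{maintheorem}

The normal spheres of $F$ are principal orbits. So the action on $M\setminus(F\cup N)$ is free whenever it is free on such a sphere, for instance for an effective circle action. The introduction of \cite{Sp} asserts freeness without this proviso, which fails for $\mathsf{SO}(3)$ acting on $\sphere^3$ with two fixed points. The body of \cite{Sp} has the statement about principal orbits given above.

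We prove Theorem \ref{B} in section \ref{sec:B}. As in \cite{Sp}, $N$ comes from a soul construction in $M/\G$, and the problem is its smoothness along nonprincipal orbits. In \cite{Sp} this is solved by constructing a continuous family of blow-up limits of superlevel sets, running an induction over their normal cones, and applying a doubling argument. The sequel \cite{Sp2} develops the theory of convex sets in orbit spaces further, in order to treat arbitrary boundary strata; we do not consider that generalization. Here the smoothness follows from a single local statement, Proposition \ref{key}. Its proof is an instance of Wa\.zewski's retract principle \cite{Wa} and involves no limit spaces.

\medskip
Sections \ref{sec:A} and \ref{sec:B} are independent, and neither uses a result proved in \cite{Sp} or \cite{Sp2}. Apart from textbook material we quote Fintushel's description of $M^4/\crcl$, the Ricci flow theorems of Hamilton and Simon, the Cheeger--Gromoll description of convex sets, and Perelman's concavity theorem. The original proofs rest on the same results.

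\section{Background on orbit spaces and cutoffs}

\subsection{Orbit spaces}

Let a compact Lie group $\G$ act isometrically on a closed connected manifold $M$. We write $\pi:M\to M^*$ for the orbit map, $\G_p$ for the isotropy group of $p$, and $\nu_p$ for the normal space of the orbit $\G(p)$ at $p$. Points on principal orbits, and their images, are called \emph{regular}; all others are \emph{singular}. The regular part $M^*_{reg}$ is an open dense Riemannian manifold, and it contains every shortest path between two of its points. If $\sec_M\ge\kappa$, then $M^*_{reg}$ has $\sec\ge\kappa$ by O'Neill's formula, and $M^*$ is an Alexandrov space of curvature $\ge\kappa$. See \cite{Gr} for these facts and for the slice theorem.

\subsection{Gluing and rounding}

The first lemma is a version of \cite[Lemma 4.3]{Dy}. We include its proof.

\begin{lemma}\label{glue}
Let $\Omega$ be an open interval or a point, let $D\subset\RR^n$ be a ball around $0$, and let $t$ be the radial coordinate of $D$. Let $g,g'$ be smooth metrics on $\Omega\times D$ with $\sec\ge\kappa$. Assume that they agree to first order along $\{t=0\}$, and that they coincide outside $\Omega_0\times D$ for a compact set $\Omega_0\subset\Omega$. Then for every $\eps>0$ there is a smooth function $\chi(t)$, equal to $1$ near $0$ and to $0$ for $t\ge\eps$, such that $h=g+\chi(g'-g)$ satisfies
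\[
\sec_h\ge\kappa-\eps,\qquad e^{-\eps}g\le h\le e^{\eps}g .
\]
\end{lemma}

\begin{proof}
Fix a smooth $\chi_0:[0,\infty)\to[0,1]$ which is $1$ on $[0,\frac14]$ and $0$ on $[\frac12,\infty)$. Put $\chi(t)=\chi_0(t^\lambda)$ and let $\lambda\to0$. Then $\chi$ is supported in $[0,2^{-1/\lambda}]$, and $|t\chi'|+|t^2\chi''|=O(\lambda)$. Since $g'-g=O(t^2)$ and $\partial(g'-g)=O(t)$, the metrics $g,g',h$ are $o(1)$-close in $C^1$ on the support of $\chi$, and
\[
\partial^2h=(1-\chi)\,\partial^2g+\chi\,\partial^2g'+O(\lambda).
\]
The components $R_{ijkl}$ of the curvature tensor are linear in the second derivatives of the metric, up to terms of lower order. Hence $R^h=(1-\chi)R^g+\chi R^{g'}+o(1)$ uniformly, and any small $\lambda$ will do.
\end{proof}

\begin{lemma}\label{round}
Let $0<\beta\le1$ and $\tau,\eps>0$. There is a smooth function $u_\beta$ on $[0,\infty)$ with $u_\beta(t)=t$ near $0$, $u_\beta(t)=\beta t$ for $t\ge\tau$, and
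\[
\beta t\le u_\beta\le t,\qquad |u_\beta'|\le1,\qquad u_\beta''\le\eps u_\beta .
\]
\end{lemma}

\begin{proof}
Let $\eta$ be smooth and concave, with $\eta(t)=t$ near $0$ and $\eta=1$ on $[2,\infty)$. Let $\chi$ be a cutoff function which is $1$ on $[0,\tau/2]$ and $0$ on $[\tau,\infty)$. For $0<\delta<\tau/4$ put
\[
u_\beta(t)=\beta t+(1-\beta)\,\delta\,\chi(t)\,\eta(t/\delta).
\]
On $[0,\tau/2]$ this function is concave with slope in $[\beta,1]$. On $[\tau/2,\infty)$ it equals $\beta t+(1-\beta)\delta\chi$, so the inequalities hold there for small $\delta$.
\end{proof}

\section{\texorpdfstring{Removing the singularities of $M^4/\crcl$}{Removing the singularities of the circle quotient}}\label{sec:A}

Let $M$ be as in Theorem \ref{A}. We may assume that the action is effective. Let $g$ be the quotient metric on $M^*_{reg}$ and let $\Gamma\subset M^*$ be the singular set. To treat both parts at once, we put $c=\emptyset$ in case (a). A metric on $M^*$ is called \emph{$c$-smooth} if it is a smooth Riemannian metric away from $c$, and near each point of $c$ it is the quotient of a smooth Riemannian metric by a half-turn whose axis projects to $c$. The main step is the following.

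\begin{proposition}\label{resolve}
There is a constant $\Lambda$ such that for every $0<\eps\le1$ there is a $c$-smooth metric $g_\eps$ on $M^*$ with $\sec\ge-2\eps$, which equals $g$ outside the $\eps$-neighborhood of $\Gamma$ and satisfies $e^{-2\eps}g\le g_\eps\le\Lambda^2g$ on $M^*_{reg}$.
\end{proposition}

We describe the model metrics in section \ref{ss:model} and prove the proposition in sections \ref{ss:normal} and \ref{ss:resolve}. Theorem \ref{A} is deduced in section \ref{ss:flow}.

\subsection{Geometry of the singular set and of the model}\label{ss:model}

By Fintushel \cite[\S3]{Fi}, $M^*$ is a closed, simply connected topological $3$-manifold and $\Gamma$ is a finite graph. Its vertices are the fixed points. Each edge joins two distinct vertices and has constant isotropy group $\ZZ_m$ with $m\ge2$. The preimage of a closed edge is a component of the fixed point set of $\ZZ_m$, hence a totally geodesic $2$-sphere for every invariant metric.

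For positive smooth functions $w(s)$ and $u(t)$, and $\alpha\in\RR/2\pi\ZZ$, put
\[
g[w,u]=ds^2+dt^2+\bigl(w^{-2}+u^{-2}\bigr)^{-1}d\alpha^2 .
\]

\begin{lemma}\label{model}
Let $m,n\ge1$ be integers and let $\eps\ge0$.
\begin{itemize}
\item[(i)] If $w''\le\eps w$ and $u''\le\eps u$, then $g[w,u]$ has $\sec\ge-\eps$.
\item[(ii)] Put $\zeta=te^{i\theta}$ and $\alpha=m\theta$. Then $g[w,t/m]$ is the quotient by $\ZZ_m$ of a smooth metric in $(s,\zeta)$, which agrees with $ds^2+|d\zeta|^2$ to first order along $\{\zeta=0\}$.
\item[(iii)] If $m,n$ are coprime, the quotient of flat $\CC^2$ by the circle action $z\cdot(z_1,z_2)=(z^mz_1,z^nz_2)$ has the metric $g[s/n,t/m]$, where $s=|z_1|$ and $t=|z_2|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The product of the surfaces $ds^2+w^2d\theta_1^2$ and $dt^2+u^2d\theta_2^2$ has $\sec\ge-\eps$. The functions $s$, $t$ and $\alpha=\theta_2-\theta_1$ have orthogonal differentials, and $|d\alpha|^2=w^{-2}+u^{-2}$. So they define a Riemannian submersion onto $g[w,u]$, and O'Neill's formula applies.

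(ii) The lifted metric is
\[
ds^2+|d\zeta|^2-\frac{(t^2d\theta)^2}{t^2+m^2w^2},
\]
and $t^2d\theta=\operatorname{Im}(\bar\zeta\,d\zeta)$ is a smooth form which vanishes at $\zeta=0$.

(iii) The functions $s$, $t$ and $\alpha=m\arg z_2-n\arg z_1$ are coordinates on the quotient. Their differentials are orthogonal, and $|d\alpha|^2=n^2/s^2+m^2/t^2$.
\end{proof}

The isotropy representation at a fixed point has the form (iii). The axis $\{t=0\}$ is an edge if $m>1$, and the axis $\{s=0\}$ is an edge if $n>1$. In particular at most two edges meet at a vertex, and in case (b) the curve $c$ is a component of $\Gamma$.

\subsection{A normal form near the singular set}\label{ss:normal}

Fix $0<\eps\le1$. All changes below are made inside the $\eps$-neighborhood of $\Gamma$.

\emph{Vertices.} In normal coordinates at each fixed point, apply Lemma \ref{glue} to the metric of $M$ and the Euclidean metric. The result is an invariant metric on $M$ with $\sec\ge-\eps$ which is flat near the fixed points. From now on $M$ carries this metric.

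\emph{Edges.} Let $e$ be an edge with isotropy group $\ZZ_m$, and let $(m,n)$ and $(m,n')$ be the weights at its endpoints. Let $S\subset M$ be the sphere over $e$, and let $\gamma:[0,l]\to S$ be a unit speed meridian joining the two fixed points. Since $S$ is totally geodesic, $\gamma$ is a geodesic of $M$, and parallel transport identifies the normal planes of $S$ along $\gamma$ with $\CC$. Put
\[
\Psi(s,\zeta)=\exp_{\gamma(s)}\zeta,\qquad t=|\zeta|,\qquad\alpha=m\arg\zeta .
\]
For small $\tau$, the $\tau$-tube around $S$ projects to a neighborhood $U_e(\tau)$ of the closed edge, with coordinates $(s,t,\alpha)$, where $0\le s\le l$ and $0\le t<\tau$. For $0<s<l$ the quotient metric lifts to the smooth $\ZZ_m$-invariant metric
\[
\hat g=\Psi^*(g_M-\omega\otimes\omega),
\]
where $\omega$ is the unit $1$-form dual to the direction of the orbits. It has $\sec\ge-\eps$ by O'Neill's formula. In Fermi coordinates along a geodesic the metric is Euclidean to first order, so $\Psi^*g_M=ds^2+|d\zeta|^2+O(t^2)$. The orbits through $\gamma$ are tangent to $S$ and orthogonal to $\gamma$, so $\Psi^*\omega=O(t)$. Therefore
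\[
\hat g=ds^2+|d\zeta|^2+O(t^2).
\]

Choose a smooth concave function $w$ on $[0,l]$ which equals $s/n$ near $0$ and $(l-s)/n'$ near $l$. (A similar function controls the width of the smoothing in \cite{LMPS}.) By Lemma \ref{model}, the lift of $g[w,t/m]$ has $\sec\ge0$, agrees with $\hat g$ to first order along $\{t=0\}$, and, if $\tau$ is small, equals $\hat g$ for $s$ near $0$ and near $l$. So we can glue it in by Lemma \ref{glue}, and the result is $\ZZ_m$-invariant. This changes the metric only in an arbitrarily small neighborhood of a compact part of the open edge. Different edges therefore do not interfere.

We obtain a metric $\bar g$ with $\sec\ge-2\eps$ and $e^{-2\eps}g\le\bar g\le e^{2\eps}g$. After decreasing $\tau$ we have
\[
\bar g=g[w,t/m]\ \text{ on each }U_e(\tau),\qquad \bar g=g[s/n,t/m]\ \text{ near each vertex}.
\]
We take $\tau$ so small that each $w$ is linear on $[0,\tau]$ and on $[l-\tau,l]$, and that two of the sets $U_e(\tau)$ meet only in the corners $\{s<\tau,\ t<\tau\}$ at common vertices. In such a corner the second formula holds, and the coordinates of the two edges differ by exchanging $s$ with $t$ and replacing $\alpha$ by $\pm\alpha+\mathrm{const}$.

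\subsection{Resolution of the edges and the vertices}\label{ss:resolve}

\emph{Edges.} For an edge $e$ with isotropy group $\ZZ_m$, let $k=2$ if $e\subset c$ and $k=1$ otherwise. Let $u_e=k^{-1}u_{k/m}$, where $u_{k/m}$ is given by Lemma \ref{round} with $\tau/2$ in place of $\tau$. Then
\[
u_e=t/k\ \text{ near }0,\qquad u_e=t/m\ \text{ for }t\ge\tau/2,\qquad u_e''\le\eps u_e .
\]
In the formulas for $\bar g$, replace $t/m$ by $u_e(t)$ for all edges simultaneously. In a corner where $e$ meets an edge $e'$, this means that $g[s/n,t/m]$ becomes $g[u_{e'}(s),u_e(t)]$. The two prescriptions agree there, so we get a well defined metric, equal to $\bar g$ outside the sets $U_e(\tau/2)$. On each $U_e(\tau)$ it has $\sec\ge-\eps$ by Lemma \ref{model}(i).

By Lemma \ref{model}(ii), with $k$ in place of $m$, the new metric is $c$-smooth along the open edges. If $n=1$ at an end of $e$, the same statement with the two variables exchanged shows that the metric is still smooth across the regular axis $\{s=0,\ t>0\}$.

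\emph{Vertices.} Near a vertex the metric is now $g[s/k,t/k]$, where $k=2$ if the vertex lies on $c$ and $k=1$ otherwise. With $s=r\cos(\varphi/2)$ and $t=r\sin(\varphi/2)$ this reads
\[
dr^2+(r/2)^2\bigl(d\varphi^2+k^{-2}\sin^2\varphi\,d\alpha^2\bigr),\qquad 0\le\varphi\le\pi .
\]
It is the quotient of the cone $dr^2+(r/2)^2g_{\sphere^2}$ by a rotation of order $k$. Replace $r/2$ by the function $u=u_{1/2}(r)$ of Lemma \ref{round}, with the change supported where this formula holds. The metric $dr^2+u^2g_{\sphere^2}$ is Euclidean near $r=0$. Its curvature operator has the eigenvalues $-u''/u\ge-\eps$ and $(1-u'^2)/u^2\ge0$.

The resulting metric $g_\eps$ is $c$-smooth and has $\sec\ge-2\eps$. If $L$ is the largest order of a finite isotropy group, the bounds $\beta t\le u_\beta\le t$ give $\bar g\le g_\eps\le4L^2\bar g$. This proves Proposition \ref{resolve}. \qed

\subsection{The Ricci flow and the proof of Theorem \ref{A}}\label{ss:flow}

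The following estimates are due to Simon \cite{Si09,Si12}. In this form, the first two are \cite[Theorem 1]{BCW} in dimension three, and the last two follow from \cite[Theorem 1.9]{Si12}.

\begin{theorem}\label{simon}
For $D,v>0$ there are $T,K>0$ with the following property. If a closed Riemannian $3$-manifold has diameter $\le D$, volume $\ge v$ and $\sec\ge-\eps$, where $0\le\eps\le1$, then its Ricci flow $g(t)$ exists on $[0,T]$, and for $0<t\le T$
\[
\sec_{g(t)}\ge-K\eps,\quad |\mathrm{Rm}_{g(t)}|\le K/t,\quad \operatorname{vol}g(t)\ge1/K,\quad |d_{g(t)}-d_{g(0)}|\le K\sqrt t .
\]
\end{theorem}

We also need Hamilton's strong maximum principle \cite{Ha86}.

\begin{theorem}\label{hamilton}
Let $g(t)$, $0<t<T$, be a Ricci flow with $\sec\ge0$ on a closed connected $3$-manifold. Then for each $t$ the metric $g(t)$ has $\sec>0$, or is flat, or is covered by the Riemannian product of a $2$-sphere and a line.
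\end{theorem}

In the last two cases the manifold has $H_1(\,\cdot\,;\ZZ_2)\ne0$. For flat manifolds this is read off from their classification \cite[\S3.5]{Wolf}. In the product case the deck group acts properly and cocompactly on the line. So it maps onto $\ZZ$ or the infinite dihedral group, and hence onto $\ZZ_2$.

\begin{proof}[Proof of Theorem \ref{A}]
Let $d_\eps$ be the distance function of $g_\eps$. Since $\Gamma$ has codimension two, distances between regular points can be computed with curves in $M^*_{reg}$. Thus $e^{-\eps}d\le d_\eps\le\Lambda d$. A $d$-shortest path between regular points $x,y$ misses $\Gamma$, so $d_\eps(x,y)\le d(x,y)$ for small $\eps$. By equicontinuity, $d_\eps\to d$ uniformly as $\eps\to0$. The volume of $g_\eps$ is bounded below because $g_\eps\ge e^{-2}g$.

In case (a) let $Y=M^*$ and $\iota=\mathrm{id}$. In case (b) let $Y$ be the double cover of the homology sphere $M^*$ branched along $c$, with deck involution $\iota$. In both cases $H_1(Y;\ZZ_2)=0$. We recall the classical argument for (b), with $\ZZ_2$-coefficients. The transfer sequence $H_1(M^*,c)\to H_1(Y,c)\to H_1(M^*,c)$ is exact and its outer terms vanish. So $c$ generates $H_1(Y)$, and $c$ bounds a lift of a Seifert surface.

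Let $\eps_j\to0$. Each $g_{\eps_j}$ lifts to a metric $h_j$ that makes $Y$ a smooth Riemannian manifold with isometry $\iota$. Theorem \ref{simon} applies with constants independent of $j$, and the flows $h_j(t)$ are $\iota$-invariant by uniqueness. By Hamilton's compactness theorem \cite{Ha95}, a subsequence converges smoothly, up to diffeomorphisms, to a Ricci flow $(Y_\infty,h(t))$, $0<t<T$. Here $Y_\infty$ is closed and diffeomorphic to the manifolds of the subsequence, and $\sec_{h(t)}\ge0$. Since $H_1(Y_\infty;\ZZ_2)=0$, Theorem \ref{hamilton} gives $\sec_{h(t)}>0$.

Choose times $t_i\to0$ in $(0,T)$. By smooth convergence there are $j_i\to\infty$ such that $h_{j_i}(t_i)$ has $\sec>0$. These metrics descend to positively curved $c$-smooth metrics on $Y/\iota=M^*$. Their distance functions differ from $d_{\eps_{j_i}}$ by at most $K\sqrt{t_i}$, so they converge uniformly to $d$. This proves (a) and (b). In (a) all the smooth structures that occur are diffeomorphic to $Y_\infty$, so the metrics can also be pulled back to a single one.
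\end{proof}

\section{Fixed point homogeneous manifolds of nonnegative curvature}\label{sec:B}

We now prove Theorem \ref{B}. Section \ref{ss:prelim} collects standard facts. Section \ref{ss:key} contains the new step, the smoothness of maximum sets. Section \ref{ss:soul} carries out the soul construction, following \cite{CG,GS,Sp}.

\subsection{Preliminaries}\label{ss:prelim}

Let a compact Lie group $\G$ act isometrically on a closed connected manifold $M$.

\begin{definition}
A \emph{$\G$-segment} is a geodesic $\gamma:[0,1]\to M$ whose length is the distance between the orbits of its endpoints. A compact invariant set $A\subset M$ is \emph{$\G$-convex} if it contains every $\G$-segment with endpoints in $A$. It is \emph{linear at} $p\in A$ if $\{z\in\nu_p\mid\exp_pz\in A\}$ coincides near $0$ with a linear subspace.
\end{definition}

The $\G$-segments are the horizontal lifts of the shortest paths of $M^*$. So if $\sec_M\ge0$, the image $A^*$ of a $\G$-convex set is a nonnegatively curved Alexandrov space. If $A$ is linear at $p$, then by the slice theorem it is a smooth submanifold without boundary near $p$.

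Let $B\subset M$ be compact, invariant and nonempty, and put $d_B=d(B,\cdot)$. For $x\notin B$ let $\Uparrow_x^B$ be the set of unit initial vectors of shortest geodesics from $x$ to $B$. Call $X\in T_xM$ \emph{descending} for $d_B$ if
\[
\langle X,\xi\rangle>0\quad\text{for all }\xi\in{\Uparrow_x^B}.
\]
This condition is convex in $X$ and open in $(x,X)$. It is invariant under isometries preserving $B$. Since ${\Uparrow_x^B}\subset\nu_x$, it is not affected by adding to $X$ a vector tangent to the orbit.

\begin{lemma}\label{descend}
\begin{itemize}
\item[(i)] If a continuous vector field is descending on a compact set, then $d_B$ decreases along its integral curves in that set at a rate bounded below by a positive constant.
\item[(ii)] If $\gamma:[0,1]\to M$ is a geodesic, $d_B\circ\gamma$ is concave and $d_B(\gamma(0))>d_B(\gamma(1))>0$, then $\dot\gamma(1)$ is descending.
\end{itemize}
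\end{lemma}

\begin{proof}
Let $\sigma$ be a $C^1$ curve with $\sigma(0)=x$, and let $\xi\in{\Uparrow_x^B}$. The first variation formula gives
\[
d_B(\sigma(t))\le d_B(x)-t\langle\dot\sigma(0),\xi\rangle+o(t)\qquad(t\searrow0).
\]
Together with compactness this gives (i). For (ii) take $\sigma(t)=\gamma(1-t)$. Concavity then yields $\langle\dot\gamma(1),\xi\rangle\ge d_B(\gamma(0))-d_B(\gamma(1))$.
\end{proof}

We quote two results.

\begin{theorem}[{Cheeger--Gromoll \cite[\S1]{CG}}]\label{cg}
A closed, connected, locally convex subset of a Riemannian manifold is a topological manifold, possibly with boundary, whose interior is a smooth totally geodesic submanifold. At a boundary point, the initial vectors of the geodesics that run into the interior lie in an open half-space.
\end{theorem}

\begin{theorem}[Perelman \cite{Pe}]\label{perelman}
In a compact Alexandrov space of curvature $\ge0$, the distance from a nonempty union of boundary components is concave along shortest paths.
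\end{theorem}

Theorem \ref{cg} is local, so the ambient manifold need not be complete. A published proof of Theorem \ref{perelman} for the whole boundary is \cite[Theorem 3.3.1]{Pet}. It uses the boundary only near a nearest point, and the statement holds for every boundary stratum; see \cite{Wo}.

\subsection{Smoothness of maximum sets}\label{ss:key}

A $\G$-convex set need not be smooth, even if its image has no boundary. An example from \cite{Sp2} is the suspension of the Clifford torus in $\sphere^4$, for the suspended Hopf action. We therefore work with the concave function itself. The next proposition needs no curvature assumption.

\begin{proposition}\label{key}
Let $A\subset M$ be $\G$-convex, and let $B\subsetneq A$ be compact, invariant and nonempty. Assume that $d_B$ is concave along all $\G$-segments in $A$, and let $C$ be the set where $d_B|_A$ is maximal. Let $p\in C$ be a point such that
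\begin{itemize}
\item[(i)] $A$ is linear at $p$,
\item[(ii)] $\exp_pz\in C$ for all sufficiently short $z\in\nu_p$ fixed by $\G_p$.
\end{itemize}
Then $C$ is linear at $p$.
\end{proposition}

\begin{proof}
Put $\HH=\G_p$, and let $V\subset\nu_p$ be the $\HH$-invariant subspace given by (i). Choose $\rho>0$ such that the $\rho$-tube around $\G(p)$ is embedded and misses $B$, and such that $V$ describes $A$ in the slice of radius $\rho$. Put
\[
K=\{z\in V\mid |z|<\rho,\ \exp_pz\in C\},\qquad U=\operatorname{span}K,
\]
and let $W$ be the orthogonal complement of $U$ in $V$. By concavity $C$ is $\G$-convex. Hence $K$ is $\HH$-invariant and star-shaped about $0$. We have to show that $K$ is a neighborhood of $0$ in $U$, and we may assume $U\neq0$. Write the points of $V$ as $z=v+w$ with $v\in U$ and $w\in W$. For small $r>0$ consider the box
\[
Q=\{v+w\mid |v|\le r,\ |w|\le r\}.
\]
We construct a flow on $Q\setminus K$ all of whose orbits leave $Q$ through the face $\{|w|=r\}$.

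\medskip
\emph{Step 1. There is a constant $\Lambda$ such that, for small $r$ and every $v\in U$ with $|v|=r$, some $u\in K$ satisfies $|u|\le\Lambda r$ and $\langle u,v\rangle\ge2r^2$.}

Suppose that $v\in U$ satisfies $\langle u,v\rangle\le0$ for all $u\in K$. For $u\in K$ the average $\bar u=\int_\HH hu\,dh$ is fixed by $\HH$. By (ii), small multiples of $\pm\bar u$ lie in $K$. Hence
\[
0=\langle\bar u,v\rangle=\int_\HH\langle hu,v\rangle\,dh .
\]
The integrand is continuous and nonpositive, so $\langle u,v\rangle=0$. As $K$ spans $U$, we get $v=0$. By compactness there is therefore $\delta>0$ such that every unit vector of $U$ has scalar product at least $\delta$ with some element of $K$. For $r\le\delta/2$, multiplying that element by $2r/\delta$ gives the claim, with $\Lambda=2\rho/\delta$.

\medskip
\emph{Step 2. If $r$ is small, then for every $z=v+w\in Q\setminus K$ there is $Y\in V$ such that}
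\begin{equation}\label{cond}
(d\exp_p)_zY\text{ is descending},\qquad\langle Y,v\rangle<0\ \text{ if }|v|=r,\qquad\langle Y,w\rangle>0\ \text{ if }|w|=r .
\end{equation}

By Lemma \ref{descend}(ii), every $\G$-segment from a point of $C$ to $\exp_pz$ has descending final velocity. If $|v|<r$, we use the radial segment and take $Y=z$.

Let $|v|=r$ and choose $u$ as in Step 1. Let $\mathfrak m$ be a complement of the Lie algebra of $\HH$ in that of $\G$, identified with $T_p\G(p)$. Near $p$ we use the chart
\[
\mathfrak m\times\nu_p\ni(a,y)\longmapsto\exp_\G(a)\cdot\exp_py .
\]
In this chart the metric is Euclidean at the origin, $A$ is $\mathfrak m\times V$, and the orbit of $(0,y)$ is $\mathfrak m\times\HH(y)$. Let $\gamma:[0,1]\to M$ be a shortest geodesic from the orbit of $(0,u)$ to the point $(0,z)$. It is a $\G$-segment of length $O(r)$, and it starts at a point $(a,hu)\in C$ with $h\in\HH$. Here and below the constants do not depend on $z$ or $r$.

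In a ball of radius $O(r)$ around the origin, distances are Euclidean up to $O(r^2)$. So the minimality of $\gamma$ gives $|z-hu|\le|z-u|+O(r^2)$. We square this and use $|hu|=|u|$ and $u,hu\in U$ to obtain
\[
\langle hu,v\rangle\ge\langle u,v\rangle-O(r^3)\ge2r^2-O(r^3).
\]
Let $Y$ be the $\nu_p$-component of $\dot\gamma(1)$. It lies in $V$ because $\gamma$ lies in $A$. The $\mathfrak m$-component is tangent to the orbit, so $(0,Y)$ is descending. The geodesic equation gives $\ddot\gamma=O(r^2)$, and therefore $Y=z-hu+O(r^2)$. It follows that
\[
\langle Y,v\rangle\le-r^2+O(r^3),\qquad\langle Y,w\rangle=|w|^2+O(r^3),
\]
which proves \eqref{cond} for small $r$.

\medskip
\emph{Step 3. For such $r$, the set $K$ contains every $v\in U$ with $|v|\le r$.}

The conditions \eqref{cond} are convex in $Y$, and for fixed $Y$ they persist at nearby points of $Q$. A partition of unity gives a smooth vector field $Y$ on a neighborhood of $Q\setminus K$ in $V$ which satisfies \eqref{cond} on $Q\setminus K$.

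Put $f=d_B\circ\exp_p$ and follow the integral curve from a point $z\in Q\setminus K$. While it is in $Q$, it stays in the compact set $Q\cap\{f\le f(z)\}\subset Q\setminus K$. There $f$ decreases at a definite rate, by Lemma \ref{descend}(i). So the curve leaves $Q$ in finite time. It cannot do so at a point with $|w|<r$, because $Y$ points into $Q$ at such boundary points. Hence it reaches $\{|w|=r\}$ at a first time $T(z)\ge0$, without having left $Q$. It crosses this hypersurface transversally outwards, so $T$ is continuous.

Suppose that a disk $\{v+w\mid|w|\le r\}$, with $|v|\le r$, misses $K$. Flowing each of its points $z$ for time $T(z)$ and taking the $W$-component then retracts the closed $r$-ball of $W$ onto its boundary. This is impossible. (If $W=0$, the face $\{|w|=r\}$ is empty and the contradiction is immediate.) So the disk meets $K$. Since $K\subset U$, this means that $v\in K$.
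\end{proof}

\subsection{The proof of Theorem \ref{B}}\label{ss:soul}

Let $M$, $\G$ and $F$ be as in Theorem \ref{B}. The normal representation at a point of $F$ has a one-dimensional orbit space and no nonzero fixed vector. So $\G$ is transitive on the normal spheres of $F$. By the slice theorem, all points of $M\setminus F$ near $F$ are regular, and $\pi(F)$ is a boundary component of $M^*$. In particular the set $\Sigma$ of singular points of $M\setminus F$ is compact. Also by the slice theorem,
\begin{equation}\label{fixed}
\exp_pz\in\Sigma\quad\text{if }p\in\Sigma\text{ and }z\in\nu_p\text{ is short and fixed by }\G_p ,
\end{equation}
because $\exp_pz$ then has the same isotropy group as $p$.

\medskip
\emph{Construction of $N$.} We construct sets $C_0\supset C_1\supset\cdots$ and $B_i\subsetneq C_i$, all compact and invariant under $\Iso_F(M)$, such that
\begin{itemize}
\item[(1)] $C_i$ is $\G$-convex, contains $\Sigma$, and is linear at every point of $\Sigma$;
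\item[(2)] $B_i$ misses $\Sigma$, and $\pi(B_i)$ is a union of boundary components of $C_i^*$.
\end{itemize}
We start with $C_0=M$ and $B_0=F$. Suppose that $C_i$ and $B_i\ne\emptyset$ are given. By Theorem \ref{perelman}, $d_{B_i}$ is concave along the $\G$-segments in $C_i$. Let $C_{i+1}$ be the set where it is maximal on $C_i$. This set is $\G$-convex, is invariant under $\Iso_F(M)$, and misses $B_i$.

To see that $\Sigma\subset C_{i+1}$, assume that $\Sigma\neq\emptyset$ and let $x$ minimize $d_{B_i}$ on $\Sigma$. If $x\notin C_{i+1}$, a shortest geodesic from $C_{i+1}$ to $x$ provides a descending vector in $\nu_x$, by Lemma \ref{descend}(ii). Its average over $\G_x$ is descending and fixed. By \eqref{fixed} this contradicts the choice of $x$. So $x$, and with it all of $\Sigma$, lies in $C_{i+1}$. Now Proposition \ref{key} and \eqref{fixed} show that $C_{i+1}$ is linear at every point of $\Sigma$. This gives (1).

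The points of $C_{i+1}\setminus\Sigma$ are regular. Their image is a closed convex subset of $M^*_{reg}$, possibly empty, so it is a manifold with boundary by Theorem \ref{cg}. Let $B_{i+1}$ be the preimage of this boundary. In view of (1), $B_{i+1}$ consists precisely of the points near which $C_{i+1}$ fails to be a smooth submanifold without boundary. It is therefore compact and invariant under $\Iso_F(M)$. Its image $\partial C_{i+1}^*\cap M^*_{reg}$ is open and closed in $\partial C_{i+1}^*$. This gives (2).

A shortest geodesic from a point of $C_{i+1}$ to $B_i$ lies in $C_i$ and leaves $C_{i+1}$ at once. So the regular part of $C_{i+1}^*$ is nowhere dense in that of $C_i^*$, and it is empty or has smaller dimension. Hence $B_k=\emptyset$ for some $k\ge1$. Then $N=C_k$ is a closed smooth submanifold without boundary. It misses $F$, contains $\Sigma$, and is invariant under $\Iso_F(M)$.

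\medskip
\emph{The decomposition.} We claim that $d_N$ has a descending vector at every $x\notin F\cup N$. Choose $i$ with $x\in C_i\setminus C_{i+1}$. The shortest geodesics $\gamma$ from $N$ to $x$ are $\G$-segments in $C_i$ that start in $C_{i+1}$.

If $x\notin B_i$, pick $\xi\in{\Uparrow_x^{B_i}}$. By Lemma \ref{descend}(ii) we have $\langle\dot\gamma(1),\xi\rangle>0$ for all these $\gamma$, so $-\xi$ is descending for $d_N$. In particular $\nabla d_F$ is descending for $d_N$ near $F$. If $x\in B_i$, then $i\ge1$ and $x$ is regular. By concavity each $\gamma$ meets $B_i$ only at $x$. By Theorem \ref{cg} the vectors $-\dot\gamma(1)$ lie in an open half-space of $\nu_x$. This proves the claim.

A partition of unity now gives a smooth vector field $X$ on $M\setminus(F\cup N)$ which is descending for $d_N$, equals $\nabla d_F$ near $F$, and equals $-\nabla d_N$ near $N$. Averaging over the compact group $\Iso_F(M)$ keeps these properties and makes $X$ invariant. Remove from $M$ small open tubes around $F$ and $N$, on whose closures $X$ has this radial form, and call the remaining compact manifold $Z$. By Lemma \ref{descend}(i), every integral curve in $Z$ leaves $Z$ in both time directions. It enters through the boundary of the tube around $F$ and exits through that of the tube around $N$, both times transversally. So the flow, rescaled by the crossing time, gives an equivariant diffeomorphism $Z\cong\partial D(F)\times[0,1]$. Absorbing this collar into the tube around $F$ yields
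\[
M\cong D(F)\cup_\partial D(N),
\]
equivariantly under $\Iso_F(M)$ and hence under $\G$. Since $\Sigma\subset N$, all orbits outside $F\cup N$ are principal. \qed

\end{document}
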